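# Slowly rotating condensates in anisotropic harmonic traps have infinitely many vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion, Jerrard and Royo-Letelier proved that a slowly rotating Bose–Einstein condensate in a radial trap has no vortices anywhere in the plane, and asked what survives without radial symmetry. We show that their conclusion fails in every anisotropic harmonic trap. For every sufficiently small nonzero rotation and every nonzero interaction, every stationary state has infinitely many vortices. The threshold on the rotation depends only on the trap. For repulsive ground states we also find the exact asymptotic radius of the vortex-free disc as the rotation tends to zero.

## 1. Introduction

Fix $0<\omega_1<\omega_2$, write $X^\perp=(-X_2,X_1)$, and set
$$H=-\tfrac12\Delta+\tfrac12(\omega_1^2X_1^2+\omega_2^2X_2^2)+i\Omega X^\perp\cdot\nabla,\qquad |\Omega|<\omega_1 .$$
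A *stationary state* is a nonzero $u\in H^1(\mathbb R^2;\mathbb C)$ with $|X|u\in L^2$ and
$$Hu+g|u|^2u=\mu u,\qquad g,\mu\in\mathbb R. \tag{1}$$
A *ground state* minimizes $\langle u,Hu\rangle+\frac g2\int|u|^4$ subject to $\|u\|_2=1$.

Solutions of (1) are real analytic. Near any point we can factor $u=m\tilde u$, where $m$ is real and the germs $\operatorname{Re}\tilde u,\operatorname{Im}\tilde u$ are coprime, so that $\tilde u$ has at most an isolated zero. Hence the closed form $\operatorname{Im}(du/u)$ extends smoothly to the complement of a discrete set of zeros of $u$. A *vortex* is a point of this set with nonzero *degree* $\frac1{2\pi}\oint\operatorname{Im}(du/u)$. At an isolated zero this is the usual winding number.

### Previous results

Pitaevskii asked whether a slowly rotating condensate with no vortices in its bulk can have vortices in the region of low density (see [2]).

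- Ignat and Millot [9] treated harmonic traps, including anisotropic ones, as $g\to+\infty$. They showed that the bulk is vortex-free below a critical speed, of order $g^{-1/2}\log g$ in our units.
- Aftalion, Jerrard and Royo-Letelier [2] proved that for *radial* traps, in this regime, there are no vortices in the whole plane. They posed as an open problem "to what extent this analysis continues to hold if the assumption of radial symmetry is dropped". Karali and Sourdis [10] analyzed the non-rotating, non-radial ground state as a step towards it.
- For radial traps, absence of vortices in the whole plane is also known for fixed repulsive interaction and small rotation [7], and for attractive interaction near collapse [8].
- For anisotropic harmonic traps and attractive interaction near collapse, Guo [6] excluded vortices from a large disc.
- Infinitely many zeros are known in the lowest Landau level model of *rapid* rotation [1].

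To my knowledge, the whole-plane question at slow nonzero rotation had not been decided for any interacting anisotropic condensate.

### New results

**Theorem 1.** *There is $\Omega_0=\Omega_0(\omega_1,\omega_2)>0$ such that, if $0<|\Omega|<\Omega_0$ and $g\ne0$, every stationary state has infinitely many vortices whose degree has the sign of $\Omega$.*

Since $\Omega_0$ does not depend on $g$ or $\mu$, the theorem covers all nonzero subcritical speeds in the regime of [2, 9]. So for anisotropic harmonic traps the problem of [2] has a negative answer, and Pitaevskii's question has the opposite answer to the radial case. The hypotheses $\omega_1\neq\omega_2$, $\Omega\neq0$ and $g\neq0$ are all needed: without any one of them there are ground states with no zeros.

The second theorem locates the first vortices. Fix $g>0$. Let $u^0>0$ be the ground state at $\Omega=0$, which is unique up to a phase, and let $\mu^0$ be its multiplier. Put
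$$\rho_0=\frac{\omega_2}{\omega_1},\qquad \alpha_0=\frac{\mu^0-\frac12(\omega_1+\omega_2)}{\omega_1}>0,\qquad f^0(x)=e^{|x|^2/2}u^0\Big(\frac{x_1}{\sqrt{\omega_1}},\frac{x_2}{\sqrt{\omega_2}}\Big).$$

**Theorem 2.** *The limit $\psi(t)=\lim_{s\to\infty}s^{-\alpha_0}f^0(st,s^{\rho_0})$ exists for real $t$ and extends to an entire function. This function has zeros, and $d=\min\{|\operatorname{Im}t|:\psi(t)=0\}$ is positive. For any ground states $u_\Omega$, the distance from the origin to the nearest zero, and also to the nearest vortex, is*
$$\frac{1+o(1)}{\sqrt{\omega_2}}\left(\frac{d\,(\omega_2^2-\omega_1^2)}{2\sqrt{\omega_1\omega_2}\,|\Omega|}\right)^{\omega_2/(\omega_2-\omega_1)}\qquad(\Omega\to0).$$

We do not treat $\Omega_0\le|\Omega|<\omega_1$ or non-harmonic traps.

### Method

Our first bound (5) uses a comparison argument as in [6]. There, instead of using symmetry, one expands the solution about a limit profile and uses the diamagnetic inequality and comparison to obtain an error that is small *relative to the profile*, even where the density is tiny. In [6] the profile is positive, and this excludes zeros.

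We expand at spatial infinity. There the profile is an entire function of one variable, and rotation moves its argument off the real axis. The same kind of estimate then turns complex zeros of the profile into vortices.

The Gaussian and the complex coordinates of Section 2 are known from the linear theory [4]. Holomorphic extension to some sector was proved for nonlinear oscillators in [3]; we need a prescribed aperture and give a separate proof. Proposition 7 uses the Froese–Herbst commutator method [5].

### Constants

Conjugating $u$, we assume $\Omega\ge0$. Fix $\theta<\pi/4$, $\kappa_0>0$ and $\tau<1$ with
$$\theta>\frac{\pi(\rho_0-1)}{4\rho_0},\qquad \rho_0^{-1/2}<\tan\theta<\tau-4\kappa_0 .$$
The positive constants $c,K,\kappa_j$ depend only on $\omega_1,\omega_2$. After them we choose a small $\varepsilon$; the constants $c_\varepsilon,K_\varepsilon$ may also depend on it. Then we choose a small $\delta$, and finally a small $\Omega_0$. None of these depends on the solution.

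The constants $C$ and those in $O(\cdot)$ may depend on the solution. Sections 2–4 allow $\Omega=0$, and there these constants are uniform when $|g|,|\mu|,\|u\|_{H^1}$ are bounded. The constant in $O(\Omega)$ depends only on the trap.

For $\zeta\in\mathbb C^2$ we write $\zeta=x+i\eta$ and $\zeta^2=\zeta\cdot\zeta$, with the bilinear dot product.

## 2. Normal form

The implicit function theorem gives $a_j=\omega_j+O(\Omega^2)$ with
$$a_1^2=\omega_1^2+b^2-2\Omega b,\qquad a_2^2=\omega_2^2+b^2+2\Omega b,\qquad b=\Omega\,\frac{a_2-a_1}{a_1+a_2}.$$
Put $x_j=\sqrt{a_j}X_j$, $G=\exp(-|x|^2/2+ibX_1X_2)$ and $E_0=(a_1+a_2)/2$. A direct computation gives
$$L:=G^{-1}(H-E_0)G=-\tfrac12(a_1\partial_1^2+a_2\partial_2^2)+Bx\cdot\nabla,$$
$$B=\begin{pmatrix}a_1&-i\tilde\Omega\\ i\tilde\Omega&a_2\end{pmatrix},\qquad \tilde\Omega=\frac{2\Omega\sqrt{a_1a_2}}{a_1+a_2}.$$
With $u=Gf$ and $\nu=\mu-E_0$, equation (1) becomes
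$$(L-\nu)f=F:=-g\,e^{-|x|^2}|f|^2f. \tag{2}$$
The functions $u$ and $f$ have the same zeros and vortices.

Define the small angle $\chi\ge0$ by $\tan2\chi=2\tilde\Omega/(a_2-a_1)$. In the unitary coordinates
$$z_1=\zeta_1\cos\chi+i\zeta_2\sin\chi,\qquad z_2=i\zeta_1\sin\chi+\zeta_2\cos\chi,$$
the matrix $B$ is diagonal, with eigenvalues $\lambda_1<\lambda_2$ and $\lambda_j=\omega_j+O(\Omega^2)$. Also
$$\zeta^2=(z_1^2+z_2^2)\cos2\chi-2iz_1z_2\sin2\chi. \tag{3}$$
We regard functions on $\mathbb C^2$ as functions of either $\zeta$ or $z$. Set
$$\rho=\frac{\lambda_2}{\lambda_1},\quad \alpha=\frac\nu{\lambda_1},\quad p_k=\alpha-k\rho,\quad \Lambda=\frac{2\rho}{\rho-1},\quad D_sz=(sz_1,s^\rho z_2).$$
For $\Omega>0$ we have $0<b<\Omega$, so $\lambda_1<a_1<\omega_1<\omega_2<a_2<\lambda_2$. Thus $\rho>\rho_0$, and $\rho\to\rho_0$ as $\Omega\to0$. Therefore
$$\rho\notin\mathbb Z\qquad\text{for }0<\Omega<\Omega_0. \tag{4}$$

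**A first bound.** Write $H=\frac12\Pi^2+V_\Omega$, where $\Pi=-i\nabla_X-\Omega X^\perp$ and $V_\Omega=\frac12\sum(\omega_j^2-\Omega^2)X_j^2$. Kato's form of the diamagnetic inequality gives
$$(-\tfrac12\Delta_X+V_\Omega+g|u|^2-\mu)|u|\le0 .$$
By local subsolution estimates, $u$ is bounded and tends to zero at infinity. For small $\Omega$, the function $\exp(-(\frac12-\varepsilon^2)|x|^2)$ is a supersolution outside a ball. Comparison gives
$$|f(x)|\le Ce^{\varepsilon^2|x|^2}. \tag{5}$$

**Mehler's formula.** Let $S_t=e^{-tB}$ and $\Sigma_t=I-S_tS_t^{\mathsf T}$. On $L^2(e^{-|x|^2}dx)$, the semigroup $e^{-tL}$ has kernel
$$k_t(x,x')=\pi^{-1}(\det\Sigma_t)^{-1/2}\exp\big(-(x'-S_tx)\cdot\Sigma_t^{-1}(x'-S_tx)\big).$$
Indeed, this kernel sends $e^{i\xi\cdot x}$ to $\exp(i\xi\cdot S_tx-\xi\cdot\Sigma_t\xi/4)$, which is annihilated by $\partial_t+L$. Differentiating in $\xi$ proves the formula for polynomials. It extends by density, since $\operatorname{Re}\Sigma_t^{-1}>\frac12I$.

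Let $\mathcal Wv(\zeta)=\pi^{-1}\int e^{-(\zeta-x')^2}v(x')\,dx'$. For $v\in L^2(e^{-|x|^2}dx)$ this function is entire and $O(e^{|\zeta|^2})$, by Cauchy–Schwarz. The same argument with exponentials shows that $\mathcal We^{-tL}v=(\mathcal Wv)\circ S_t$. Hence $U=\mathcal Wf$ and $\Phi=\lambda_1^{-1}\mathcal WF$ satisfy
$$(z_1\partial_{z_1}+\rho z_2\partial_{z_2}-\alpha)U=\Phi,\qquad\text{that is,}\qquad \frac{d}{ds}\big[s^{-\alpha}U(D_sz)\big]=s^{-\alpha-1}\Phi(D_sz). \tag{6}$$

Define $T$ by $e^{-\lambda_1T}=\varepsilon$. Duhamel's formula gives
$$f=f_T+r,\qquad f_T=e^{-T(L-\nu)}f,\qquad r=\int_0^Te^{-t(L-\nu)}F\,dt .$$
The function $V:=\mathcal Wf_T=\varepsilon^{-\alpha}U\circ D_\varepsilon$ satisfies $|V|\le Ce^{\varepsilon^2|\zeta|^2}$. Inverting $\mathcal W$, first for polynomial $f$ and then by density, gives
$$f_T(\zeta)=\frac1\pi\int_{\mathbb R^2}V(\zeta+iy)e^{-|y|^2}dy. \tag{7}$$
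So $f_T$ is entire and $|f_T|\le Ce^{2\varepsilon^2|\zeta|^2}$. For each constant $\kappa_j$, the region $|y|\ge\kappa_j|\zeta|/2$ contributes only $O(e^{-c|\zeta|^2})$ to (7), because $\varepsilon$ is chosen after $\kappa_j$.

## 3. Holomorphic extension

**Lemma 3.** *There is a $1$-Lipschitz function $h\ge0$ with*
$$\tau|x_1|+\delta|x_2|-C\le h(x)\le\tau|x_1|+\delta|x_2|$$
*such that $f$ extends continuously to $\mathcal D=\{x+i\eta:|\eta|\le h(x)\}$, holomorphically in the interior. On $\mathcal D$,*
$$|f-f_T|\le Ce^{-c_\varepsilon|\zeta|^2}. \tag{8}$$

*Proof.* For $R\ge1$ let
$$\varphi(\xi)=\int_0^{|\xi|}\min\{1,\delta\log_+(s/R)\}\,ds,\qquad h(x)=\tau\varphi(x_1)+\delta\varphi(x_2).$$
The function $\varphi$ is $1$-Lipschitz. For $0<m\le1$,
$$m\varphi(\xi)-\varphi(m\xi)\le\delta m\log(1/m)|\xi|\le\delta(1-m)|\xi|. \tag{9}$$
The constants below do not depend on $R$.

*Step 1: the kernel.* Let $0<t\le T$ and $s_j=e^{-\omega_jt}$. At $\Omega=0$, the exponent of $k_t(\zeta,\zeta')e^{-\zeta'^2}$ is $-Q(\zeta,\zeta')$, where
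$$Q(\zeta,\zeta')=\sum_j\Big[\frac{(\zeta_j'-s_j\zeta_j)^2}{1-s_j^2}+\zeta_j'^2\Big]=\sum_j\big[A_j(\zeta'_j-m_j\zeta_j)^2+n_j\zeta_j^2\big],$$
$$A_j=\frac{2-s_j^2}{1-s_j^2},\qquad m_j=\frac{s_j}{2-s_j^2},\qquad n_j=\frac{s_j^2}{2-s_j^2}.$$
Note that $A_1\ge A_2$, $m_1\ge m_2$, $n_1\geq n_2\ge c_\varepsilon$ and $1-m_j\le Kt$. For real arguments, $Q\ge|x'|^2$, and $Q$ is comparable to $|x-x'|^2/t+|x|^2+|x'|^2$ with constants depending on $\varepsilon$.

For $\Omega>0$, the matrices $S_t$ and $t\Sigma_t^{-1}$ change by at most $K_\varepsilon\Omega t$ and $K_\varepsilon\Omega$, respectively. Hence
$$|k_t(\zeta,\zeta')e^{-\zeta'^2}|\le \frac{K_\varepsilon}{t}\exp\big(-(1-K_\varepsilon\Omega)Q(x,x')+(1+K_\varepsilon\Omega)Q(\eta,\eta')\big). \tag{10}$$

Given $\zeta\in\mathcal D$, put $m\eta=(m_1\eta_1,m_2\eta_2)$. Let $\eta'(x')$ be the point nearest to $m\eta$ in the disc $\{|\eta'|\le h(x')\}$. By (9),
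$$|\eta'-m\eta|\le(m_1h(x)-h(x'))_+\le\tau|x_1'-m_1x_1|+\delta(1-m_1)|x_1|+\delta|x_2-x_2'|.$$
Together with $|\eta|\le\tau|x_1|+\delta|x_2|$, this gives
$$Q(\eta,\eta')\le A_1|\eta'-m\eta|^2+n_1|\eta|^2\le(\tau+K_\varepsilon\delta)^2Q(x,x').$$
Put $\beta=(1-\tau^2)/4$. On the contour $\zeta'=x'+i\eta'(x')$, the right side of (10) is therefore at most $K_\varepsilon t^{-1}e^{-2\beta Q(x,x')}$.

*Step 2: the integral operator.* The set $\mathcal D$ is the union of the real square $(-R,R)^2$ and a closed set $\mathcal D'$, on which $|x|\ge R$. Suppose that $N$ is measurable on the square, continuous on $\mathcal D'$ and holomorphic in its interior, with $|N|\le Me^{\beta|x|^2}$. Define
$$\mathcal TN(\zeta)=-g\int_0^Te^{\nu t}\int_{\mathbb R^2}k_t(\zeta,x')e^{-|x'|^2}N(x')\,dx'\,dt .$$
For each $t$ the inner integral is entire in $\zeta$. It can be moved to the contour of Step 1. This is a bounded Lipschitz shift in the fixed direction $m\eta$, so the one-variable Cauchy theorem applies.

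The inner integral is then at most $K_\varepsilon Me^{-c_\varepsilon|x|^2}$, uniformly in $t$. Thus $\mathcal TN$ is continuous on $\mathcal D$, holomorphic inside, and
$$|\mathcal TN|\le CMe^{-c_\varepsilon|x|^2}. \tag{11}$$
For real $\zeta$, no holomorphy is needed for this bound.

*Step 3: a fixed point.* Write $v^*(\zeta)=\overline{v(\bar\zeta)}$. Consider continuous functions $\tilde r$ on $\mathcal D'$, holomorphic inside, with $\|\tilde r\|_\infty\le1$. Set $N(\tilde r)=(f_T+\tilde r)^2(f_T+\tilde r)^*$ on $\mathcal D'$, and $N(\tilde r)=|f|^2f$ on the square.

By (5) and the bound on $f_T$, we have $|N(\tilde r)|\le Ce^{12\varepsilon^2|x|^2}$, and the Lipschitz constant with respect to $\tilde r$ obeys the same bound. Take $12\varepsilon^2\le\beta$. By (11), for large $R$ the map $\tilde r\mapsto\mathcal TN(\tilde r)$ is a contraction of this unit ball.

It is also a contraction of the unit ball of continuous functions on $\mathcal D'\cap\mathbb R^2$. There its fixed point is $r$, which lies in that ball by (5) and (11). So the holomorphic fixed point extends $r$, and (8) follows from (11). ∎

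We next estimate $\Phi$. With $N=f^2f^*$,
$$\Phi(\zeta)=-\frac{g}{\pi\lambda_1}e^{-\zeta^2/2}\int e^{-2(\zeta'-\zeta/2)^2}N(\zeta')\,d\zeta'. \tag{12}$$
On the real contour, (5) gives $|\Phi|\le C\exp(|\eta|^2-\frac12|x|^2+2\varepsilon^2|x|^2)$. Hence
$$|\Phi|\le C\exp\big(2|\operatorname{Im}z|^2-\tfrac14|z|^2\big)\qquad\text{on }\mathbb C^2. \tag{13}$$

If $|\eta|\le\tau|x_1|$, shift the contour instead, taking for $\eta'(x')$ the point nearest to $\eta/2$ in $\{|\eta'|\le h(x')\}$. Then $|\eta'-\eta/2|\le\tau|x'-x/2|+C$, and the integrand of (12) is at most
$$C\exp\big(-(1-\tau^2)|x'-x/2|^2+12\varepsilon^2|x'|^2\big). \tag{14}$$
So $|\Phi|\le Ce^{-c|\zeta|^2}$ when $|\eta|\le\tau|x_1|$.

For a sign $\varsigma=\pm$, let $\mathcal S_\varsigma=\{t:|\arg(\varsigma t)|\le\theta\}$. We obtain
$$|\Phi|\le Ce^{-c|z|^2}\quad\text{if } z_1\in\mathcal S_\varsigma\text{ and either } |z_2|\le\kappa_0|z_1|\text{ or }z_2\in\mathbb R. \tag{15}$$
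Indeed, such points satisfy $|\eta|\le\tau|x_1|$ when $|z_2|\le10|z_1|$, and otherwise (13) applies.

## 4. Expansions at infinity

Write $U=\sum U_k(z_1)z_2^k$ and $\Phi=\sum\Phi_k(z_1)z_2^k$. Then $z_1U_k'-p_kU_k=\Phi_k$. By (15) and Cauchy's estimate,
$$|\Phi_k(z_1)|\le C(\kappa_0|z_1|)^{-k}e^{-c|z_1|^2}\qquad\text{on }\mathcal S_\varsigma,$$
with $C$ independent of $k$. So there are constants $\gamma_k^\varsigma$ with
$$U_k(z_1)=\gamma_k^\varsigma(\varsigma z_1)^{p_k}-\int_1^\infty s^{-p_k-1}\Phi_k(sz_1)\,ds\qquad\text{on }\mathcal S_\varsigma. \tag{16}$$
Letting $z_1\downarrow0$ gives
$$\gamma_k^+=\int_0^\infty s^{-p_k-1}\Phi_k(s)\,ds\qquad\text{if }p_k<0. \tag{17}$$
Define the cones
$$\mathcal K_\varsigma=\{z_1\in\mathcal S_\varsigma,\ |z_2|\le\kappa_0|z_1|\},\qquad \mathcal K'_\varsigma=\{|\arg(\varsigma z_1)|\le\theta/2,\ |z_2|\le2|z_1|\}.$$
Nonzero real points with $|x_2|\le|x_1|$ lie in $\mathcal K'_+\cup\mathcal K'_-$.

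**Lemma 4.** *The following hold for $|z_1|\geq1$.*

*(a) For each $n\ge0$, on $\mathcal K_\varsigma$,*
$$U=\sum_{k<n}\gamma_k^\varsigma(\varsigma z_1)^{p_k}z_2^k+O\big(|z_1|^{p_n}|z_2|^n+e^{-c|z_1|^2}\big).$$

*(b) If $\gamma_k^\varsigma=0$ for $k<q$, then on $\mathcal K'_\varsigma\cap\mathcal D$,*
$$f=\gamma_q^\varsigma(\varsigma z_1)^{p_q}z_2^q+O\big(|z|^{p_q+q-\min(1,\rho-1)}\big).$$

*(c) If $\gamma^\varsigma_k=0$ for all $k$, then $U=O(e^{-c|z|^2})$ on $\mathcal K_\varsigma\cap\{|z_2|\le\kappa_0|z_1|/2\}$, and $f=O(e^{-c_\varepsilon|z|^2})$ on $\mathcal K'_\varsigma\cap\mathcal D$.*

*Proof.* (a) The entire function $\tilde U=z_2^{-n}(U-\sum_{k<n}U_kz_2^k)$ solves (6) with $p_n$ in place of $\alpha$. Its right side is $O(e^{-c|z_1|^2})$ on the cone, by (15) and the maximum principle in $z_2$. The cone is invariant under $D_s$ for $s\le1$. Integrating (6) from $s=1/|z_1|$ to $s=1$ gives $\tilde U=O(|z_1|^{p_n})$. Now use (16).

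(b) Let $\zeta\in\mathcal K'_\varsigma$ and $|y|\le\kappa_1|\zeta|$, with $\kappa_1$ small. The coordinates $z'$ of $\zeta+iy$ satisfy $z_1'\in\mathcal S_\varsigma$ and $|z'_2|\le4|z'_1|$. For small $\varepsilon$, the point $D_\varepsilon z'$ lies in the smaller cone of (c). By (a),
$$V(z')=\gamma_q^\varsigma(\varsigma z'_1)^{p_q}(z_2')^q+O(|z|^{p_q+q+1-\rho}).$$
Insert this in (7) and use (8).

(c) By (16),
$$|U_k(z_1)|\le C(\kappa_0|z_1|)^{-k}\int_1^\infty s^{k(\rho-1)-\alpha-1}e^{-cs^2|z_1|^2}ds.$$
If $k(\rho-1)\le c|z_1|^2$, the integral is at most $Ce^{-c|z_1|^2/4}$, because $\log s\le s^2/2$. For the other $k$, use $|U_k|\le C|z_1|^\alpha(\kappa_0|z_1|)^{-k}$, which follows from (a) with $n=0$. Summing the Taylor series gives the bound on $U$. The bound on $f$ follows as in (b). ∎

We turn to the neighbourhood of the $x_2$-axis. If $|\arg(\pm z_2)|\le1/4$, then (13) gives
$$|\Phi(D_sz)|\le C\exp\big(2s^2(\operatorname{Im}z_1)^2-\tfrac18s^{2\rho}|z_2|^2\big). \tag{18}$$
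By (6), the limit $U^\infty(z)=\lim_{s\to\infty}s^{-\alpha}U(D_sz)$ exists locally uniformly for these $z_2$ and all $z_1\in\mathbb C$. It is holomorphic and satisfies $U^\infty\circ D_s=s^\alpha U^\infty$. Hence
$$U^\infty(z)=(\pm z_2)^{\alpha/\rho}\psi_\pm(t),\qquad t=\frac{z_1}{(\pm z_2)^{1/\rho}}, \tag{19}$$
where the *profiles* $\psi_\pm$ are entire. For every $s_0>0$, in the $z$-coordinates,
$$\psi_\pm(t)=s_0^{-\alpha}U(s_0t,\pm s_0^\rho)+\int_{s_0}^\infty s^{-\alpha-1}\Phi(st,\pm s^\rho)\,ds. \tag{20}$$

**Lemma 5.** *We have $|\psi_\pm(t)|\le Ce^{K|t|^\Lambda}$ on $\mathbb C$. As $t\to\infty$ in $\mathcal S_\varsigma$, there is an asymptotic expansion*
$$\psi_\pm(t)\sim\sum_{k\ge0}(\pm1)^k\gamma_k^\varsigma(\varsigma t)^{p_k}. \tag{21}$$
*If for one sign $\varsigma$ all $\gamma_k^\varsigma$ vanish, then $\psi_+\equiv\psi_-\equiv0$.*

*Proof.* The growth bound follows from (18) and (20) with $s_0=1$.

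For large $t\in\mathcal S_\varsigma$, take $s_0^{\rho-1}=\kappa_0|t|/2$, so that $s_0^2|t|^2$ is comparable to $|t|^\Lambda$. By (15), the integral in (20) is $O(e^{-c|t|^\Lambda})$. Lemma 4(a) then gives (21).

If all coefficients vanish, Lemma 4(c) gives $\psi_\pm=O(e^{-c|t|^\Lambda})$ on $\mathcal S_\varsigma$. Since $\theta>\pi/(2\Lambda)$, the function $\psi_\pm(\varsigma\xi^{1/\Lambda})$ is holomorphic and $O(e^{-c|\xi|})$ on $\operatorname{Re}\xi>0$. A nonzero bounded holomorphic function on a half-plane has a convergent logarithmic integral on the boundary, so this function vanishes. ∎

Let
$$\mathcal E=\{\zeta:\ \zeta_2\in\mathbb R,\ |\operatorname{Re}\zeta_1|\le|\zeta_2|,\ |\operatorname{Im}z_1|\le|\zeta_2|\sin\chi\}.$$
It contains all real points with $|x_1|\le|x_2|$. On $\mathcal E$ we write $Y=|\zeta_2|$, and $\pm$ denotes the sign of $\zeta_2$. Then $\pm z_2=Y(1+O(\Omega))$ and $|\operatorname{Im}\zeta_1|\le2Y\tan\chi\le\delta Y/2$. So points of $\mathcal E$ with $Y$ large are interior to $\mathcal D$.

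**Lemma 6.** *For a sufficiently small $\kappa_2$, as $Y\to\infty$ in $\mathcal E$,*
$$f(\zeta)=\frac1\pi\int_{|y|\le\kappa_2Y}U^\infty(\zeta+iy)e^{-|y|^2}dy+O(e^{-c_\varepsilon Y^2}).$$

*Proof.* For $|y|\le\kappa_2Y$, the coordinates $z'$ of $\zeta+iy$ satisfy
$$|\arg(\pm z_2')|\le\tfrac14,\qquad |\operatorname{Im}z'_1|\le|y|+Y\sin\chi\le3\kappa_2|z_2'|.$$
Considering $s\le1/4$ and $s\ge1/4$ separately, we get
$$2s^2(\operatorname{Im}z_1')^2\le\tfrac18(\operatorname{Im}z_1')^2+\tfrac1{16}s^{2\rho}|z_2'|^2\qquad(s>0).$$
By (6) and (18),
$$|U^\infty(z')-V(z')|=\Big|\int_\varepsilon^\infty s^{-\alpha-1}\Phi(D_sz')\,ds\Big|\le C\exp\big(\tfrac14|y|^2+\tfrac14Y^2\sin^2\chi-c_\varepsilon Y^2\big).$$
For small $\Omega_0$ the last term absorbs the middle one. Now use (7) and (8). ∎

## 5. A profile has infinitely many zeros

**Proposition 7.** *For each sign $\varsigma$, some $\gamma_k^\varsigma$ is nonzero.*

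*Proof.* Suppose not. Then $\psi_\pm\equiv0$ by Lemma 5, so all coefficients vanish for both signs, by (21). Lemmas 4(c) and 6 give $f=O(e^{-c_\varepsilon|x|^2})$ on $\mathbb R^2$. We show that this forces $u=0$.

Work in the variables $X$, and let $S=|x|^2/2$ and $\ell^*=\sup\{\ell:e^{\ell S}u\in L^2\}$. Then $\ell^*>\ell_0:=1+c_\varepsilon$. For $\ell<\ell^*$, interior elliptic estimates show that $e^{\ell S}u$ is a Schwartz function.

For a real weight $\phi$, we have $e^\phi(H-\mu)e^{-\phi}=A+iA'$, where
$$A=H-\mu-\tfrac12|\nabla\phi|^2,\qquad A'=\tfrac12(\nabla\phi\cdot\Pi+\Pi\cdot\nabla\phi),$$
$$i[A,A']=\Pi\cdot\phi''\Pi+\nabla\phi\cdot\phi''\nabla\phi-\nabla\phi\cdot\nabla V_\Omega+2\Omega(\nabla\phi)^\perp\cdot\Pi-\tfrac14\Delta^2\phi .$$
If $v=e^\phi u$ is a Schwartz function, then
$$\langle v,i[A,A']v\rangle\le\|(A+iA')v\|^2\le g^2\|u\|_\infty^4\|v\|^2. \tag{22}$$
For $\phi=\ell S$ with $\ell\ge\ell_0$, and $\Omega_0$ small,
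$$i[A,A']=\ell\Big(\sum_j a_j\big[\Pi_j^2+(\ell^2a_j^2-\omega_j^2+\Omega^2)X_j^2\big]+2\Omega(\nabla S)^\perp\cdot\Pi\Big)\ge c_\varepsilon\ell\,(\Pi^2+\ell^2|X|^2). \tag{23}$$

Now let $\ell_0\le\ell<\ell^*$ and $\phi=\ell S+\vartheta S^{(n)}$, where $S^{(n)}=S/(1+S/n)$. Each $S^{(n)}$ is bounded. Moreover $|\nabla S^{(n)}|\le K|X|$, and the derivatives of orders two to four are bounded uniformly in $n$. So for a small $\vartheta>0$, independent of $n$ and $\ell$, we still have $i[A,A']\ge c_\varepsilon|X|^2-K$.

By (22), $\|v\|$ is then bounded by a constant times the $L^2$ norm of $v$ on a fixed ball, uniformly in $n$. Letting $n\to\infty$ gives $e^{(\ell+\vartheta)S}u\in L^2$. Hence $\ell^*=\infty$.

Finally, $\Pi^2+\ell^2|X|^2\ge2\ell$ by the diamagnetic inequality. For large $\ell$, (22) and (23) give $u=0$, a contradiction. ∎

The next step is the only place where $g\ne0$ is used in Theorem 1.

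**Proposition 8.** *If $g\ne0$ and $0<\Omega<\Omega_0$, then $\gamma_k^+\ne0$ for all large $k$.*

*Proof.* Let $q$ be the first index with $\gamma_q^+\neq0$. Put $P=\gamma_q^+z_1^{p_q}z_2^q$ and $d_0=3(p_q+q)$. Let $\sigma_0$ be the positive root of
$$\rho\sigma_0^2+(\rho+1)\sigma_0\tan2\chi=1. \tag{24}$$
Then $\sigma_0=\rho_0^{-1/2}+O(\Omega)<\tan\theta$.

*Step 1: asymptotics of $\Phi$.* Take $z=(s,\sigma s)$ with $|\sigma|=\sigma_0$ and $s\to+\infty$. Then $|\eta|\le\tau|x_1|$. For a small $\kappa_3$, the ball $|\zeta'-\zeta/2|\le\kappa_3s$ and its conjugate lie in $\mathcal K'_+\cap\mathcal D$. On this ball, Lemma 4(b) gives $N=P^2P^*+o(s^{d_0})$.

Use the shifted contour in (12). Where $|x'-x/2|\le\kappa_3s$ it has $\eta'=\eta/2$, so the Gaussian factor in the integral is real. By (14), the rest of the integral is $O(e^{-cs^2})$. Using (3), we obtain, uniformly in $\sigma$,
$$\Phi(s,\sigma s)=s^{d_0}e^{-s^2m(\sigma)/2}\big(\Psi(\sigma)+o(1)\big),\qquad m(\sigma)=(1+\sigma^2)\cos2\chi-2i\sigma\sin2\chi. \tag{25}$$
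Here $\Psi(\sigma)$ is the value of $-\frac g{2\lambda_1}P^2P^*$ at $z=(\frac12,\frac\sigma2)$. It is continuous on the circle. It has no zeros there, because $g\neq0$ and the linear forms $z_j^*=z_j+O(\Omega|z|)$ do not vanish at these points.

*Step 2: a saddle point.* Write $\sigma=-i\sigma_0e^{i\vartheta}$ with $|\vartheta|\le\pi$. Then
$$m=(1-\sigma_0^2e^{2i\vartheta})\cos2\chi-2\sigma_0e^{i\vartheta}\sin2\chi .$$
Its value $m_0$ at $\vartheta=0$ is positive, and
$$\operatorname{Re}m\ge m_0+2\sigma_0(1-\cos\vartheta)\sin2\chi. \tag{26}$$
Since $\chi>0$, the minimum of $\operatorname{Re}m$ is unique and nondegenerate. Near it,
$$\log(m/m_0)=-ie_1\vartheta+\tfrac12(e_2+e_1^2)\vartheta^2+O(\vartheta^3),$$
where
$$m_0e_1=2\sigma_0^2\cos2\chi+2\sigma_0\sin2\chi,\qquad m_0e_2=4\sigma_0^2\cos2\chi+2\sigma_0\sin2\chi .$$
Equation (24) says exactly that $(\rho-1)e_1=2$.

Put $2n=k(\rho-1)-\alpha+d_0$, so that $ne_1-k$ is independent of $k$. By (17) and Cauchy's formula, for large $k$,
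$$\gamma_k^+=\frac1{2\pi}\int_{-\pi}^\pi\sigma^{-k}\int_0^\infty s^{2n-d_0-1}\Phi(s,\sigma s)\,ds\,d\vartheta .$$
Insert (25). A bounded range of $s$ contributes $O(C^n)$, which is negligible against $\Gamma(n)$. Hence
$$\gamma_k^+=\frac{2^{n-1}\Gamma(n)}{2\pi(-i\sigma_0)^k}\Big[\int_{-\pi}^\pi e^{-ik\vartheta}m^{-n}\Psi\,d\vartheta+o(1)\int_{-\pi}^\pi(\operatorname{Re}m)^{-n}d\vartheta\Big].$$
Rescale $\vartheta$ by $n^{-1/2}$ and use (26) for dominated convergence. The bracket equals
$$m_0^{-n}\sqrt{\frac{2\pi}{n(e_2+e_1^2)}}\,\big(\Psi(-i\sigma_0)+o(1)\big),$$
which is nonzero for large $k$. ∎

**Proposition 9.** *If $g\ne0$ and $0<\Omega<\Omega_0$, then $\psi_+$ has infinitely many zeros in $\operatorname{Im}t>0$, or $\psi_-$ has infinitely many zeros in $\operatorname{Im}t<0$.*

*Proof.* Suppose that $\psi_+$ has finitely many zeros in the upper half-plane. By (21) and Proposition 7, it has no zeros in $\{|t|>R_0,\ -\theta<\arg t<\pi+\theta\}$ for some $R_0>2$. So $\log\psi_+$ is holomorphic there, and it is $O(\log|t|)$ on both real half-axes.

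On the part of this region where $R/2<|t|<2R$, the harmonic function $\log|\psi_+|$ is at most $CR^\Lambda$, and at $t=R$ it is $O(\log R)$. Harnack's inequality and gradient estimates give $\log\psi_+=O(|t|^\Lambda)$ for large $t$ in the closed upper half-plane. Applying Phragmén–Lindelöf to $\log\psi_+/\log t$ shows that $\psi_+$ is polynomially bounded there.

We claim that $\gamma_k^-=e^{i\pi p_k}\gamma_k^+$ for all $k$. Assume this for the indices below $k$. The function
$$t^{-p_k}\Big(\psi_+(t)-\sum_{j<k}\gamma_j^+t^{p_j}\Big),\qquad 0\le\arg t\le\pi,\quad|t|\ge1,$$
is polynomially bounded. By (21), it tends to $\gamma_k^+$ at $+\infty$ and to $e^{-i\pi p_k}\gamma_k^-$ at $-\infty$. It is therefore bounded, by Phragmén–Lindelöf, and the two limits agree, by Lindelöf's theorem. This proves the claim.

If $\psi_-$ also has finitely many zeros in the lower half-plane, the same argument gives $\gamma_k^-=e^{-i\pi p_k}\gamma_k^+$. By Proposition 8, $p_k$ is then an integer for all large $k$. So $\rho=p_k-p_{k+1}$ is an integer, contradicting (4). ∎

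## 6. Proof of Theorem 1

We first prove the relative error estimate. Let $q_\varsigma$ be the first index with $\gamma^\varsigma_{q_\varsigma}\neq0$. Put $w(t)=(1+|t|)^{p_{q_+}}$ for $\operatorname{Re}t\ge0$, and $w(t)=(1+|t|)^{p_{q_-}}$ otherwise. By (21), $|\psi_\pm|$ is comparable to $w$ for large $t$ in the sectors $\mathcal S_\varsigma$.

**Lemma 10.** *Fix $M>0$. As $Y\to\infty$, uniformly for $\zeta\in\mathcal E$ with $|\operatorname{Im}z_1|\le MY^{1/\rho}$,*
$$f(\zeta)=(\pm z_2)^{\alpha/\rho}\big[\psi_\pm(t)+o(w(t))\big],\qquad t=z_1(\pm z_2)^{-1/\rho}.$$
*The estimate is uniform over solutions with $0\le\Omega<\Omega_0$, $q_+=q_-=0$ and bounded $|g|,|\mu|,\|u\|_{H^1}$.*

*Proof.* Use Lemma 6 and (19). Since $|t|\le KY$, the exponentially small error is negligible. For $|y|\le\kappa_2Y$, let $t'$ be the value of $t$ at $\zeta+iy$, and put $\xi=|y|Y^{-1/\rho}$. Then
$$|\operatorname{Im}t|\le K\Omega|t|+2M,\qquad |t'-t|\le K|t||y|/Y+K\xi .$$

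If $|t|\ge K_1(\xi+M+1)$ for a large constant $K_1$, then $t$ and $t'$ lie in the same sector $\mathcal S_\varsigma$ and have comparable moduli. So $|\psi_\pm(t')|\le Cw(t)$.

Otherwise, the growth bound of Lemma 5 gives $|\psi_\pm(t')|\le C_Mw(t)e^{K\xi^\Lambda}$. Here
$$K\xi^\Lambda=K|y|^2(|y|/Y)^{2/(\rho-1)}\le\tfrac12|y|^2$$
if $\kappa_2$ is small.

In both cases $|\psi_\pm(t')|\le C_Mw(t)e^{|y|^2/2}$. For fixed $y$, the quotient $(\psi_\pm(t')-\psi_\pm(t))/w(t)$ tends to zero uniformly. This follows from Cauchy's estimate for bounded $t$, and from (21) for large $t$. Also $z_2'/z_2\to1$. Dominated convergence finishes the proof, and all bounds used have the stated uniformity. ∎

Now let $g\ne0$ and $0<\Omega<\Omega_0$. Take $Y$ large, outside the countable set for which the boundary of the real square $[-Y,Y]^2$ meets a singular point of $\operatorname{Im}(df/f)$. By Stokes' theorem, the sum of the degrees of the vortices in the square is
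$$\mathcal N(Y)=\frac1{2\pi}\oint_{\partial[-Y,Y]^2}\operatorname{Im}\frac{df}f .$$
It suffices to show that $\mathcal N(Y)\to+\infty$.

**The vertical sides.** These lie in the cones $\mathcal K'_\varsigma$, and on them $|z_2|\ge Y\sin\chi$. By Lemma 4(b), with $q=q_\varsigma$,
$$f=\gamma_q^\varsigma(\varsigma z_1)^{p_q}z_2^q\,(1+o(1)). \tag{27}$$
So they contribute $O(1)$.

**The top side.** Choose $b_0\in(0,1)$ such that $\psi_+$ has no zero on $\operatorname{Im}t=b_0$. By (21), it has only finitely many zeros in $0\le\operatorname{Im}t\le b_0$.

Put $Y_1=Y/\cos\chi$. On the complex line $\zeta_2=Y$ we have $z_2=Y_1+iz_1\tan\chi$. In this line consider the rectangle
$$\mathcal R_Y=\{\zeta_1:\ |\operatorname{Re}\zeta_1|\le Y,\quad b_0Y_1^{1/\rho}\le\operatorname{Im}z_1\le Y\sin\chi\}.$$
It lies in $\mathcal E$, so $f(\cdot,Y)$ is holomorphic near it. Its upper edge is the top side of the real square, with the same orientation.

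On the two short edges (27) holds, so $\arg f$ changes by $O(1)$.

On the lower edge use the variable $t_0=z_1Y_1^{-1/\rho}$. On any bounded range of $t_0$, we have $t\to t_0$ uniformly, and $\psi_+(t_0)\ne0$. Outside a sufficiently large bounded range, $t$ is large and lies in one of the sectors $\mathcal S_\varsigma$, where the leading term of (21) dominates. So along the whole lower edge, $|\psi_+(t)|\ge w(t)/C$ and $\arg\psi_+(t)$ changes by $O(1)$. By Lemma 10, $\arg f$ also changes by $O(1)$.

Let $Z_+(Y)$ be the number of zeros of $f(\cdot,Y)$ inside $\mathcal R_Y$. By the argument principle, the top side contributes at least $Z_+(Y)-O(1)$ to $\mathcal N(Y)$. Any zeros on the upper edge itself add half their multiplicity.

In the variable $t_0$, the rectangles exhaust the half-plane $\operatorname{Im}t_0>b_0$, because $\chi>0$ and $\rho>1$. By Lemma 10, $Y_1^{-\alpha/\rho}f\to\psi_+(t_0)$ locally uniformly there. By Hurwitz's theorem, $Z_+(Y)\to\infty$ if $\psi_+$ has infinitely many zeros in the upper half-plane.

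**The bottom side.** Use the corresponding rectangle in the line $\zeta_2=-Y$, with
$$-Y\sin\chi\le\operatorname{Im}z_1\le-b_0'Y_1^{1/\rho},$$
where $b_0'\in(0,1)$ and $\psi_-$ has no zero on $\operatorname{Im}t=-b_0'$. The bottom side of the square is its lower edge, again with the same orientation. So it contributes at least $Z_-(Y)-O(1)$, where $Z_-(Y)\ge0$ counts the interior zeros. As before, $Z_-(Y)\to\infty$ if $\psi_-$ has infinitely many zeros in the lower half-plane.

Altogether $\mathcal N(Y)\ge Z_+(Y)+Z_-(Y)-O(1)$, and this tends to $+\infty$ by Proposition 9. ∎

## 7. Proof of Theorem 2

Fix $g>0$ and let $\Omega\downarrow0$. The ground states form a minimizing sequence for the problem with $\Omega=0$. By compactness and uniqueness of $u^0$, after adjusting phases, $u_\Omega\to u^0$ in $H^1$ and $\mu\to\mu^0$. Elliptic estimates give locally uniform convergence.

The bounds of Sections 2–4 are uniform along this family. By (5), $U$ and $\Phi$ converge locally uniformly to their values $U^0$ and $\Phi^0$ at $\Omega=0$. By (16) and (20), the coefficients $\gamma_0^\varsigma$ converge, and the profiles $\psi_\pm$ converge locally uniformly. Since $u^0$ is even in each variable, the limits do not depend on the signs. Call them $\gamma$ and $\psi$.

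**The limit profile.** At $\Omega=0$ we have $\nu>0$, so $(H-E_0)u^0=(\nu-g(u^0)^2)u^0\ge0$ outside a ball. Comparison with $G$ gives $\inf f^0>0$, and hence $\inf_{\mathbb R^2}U^0>0$. Thus $\gamma\ge0$, and $\psi\ge0$ on $\mathbb R$.

If $\gamma=0$, then (16) gives $U^0(s,0)\to0$ as $s\to\infty$. If $\psi(t)=0$ for a real $t$, then (18) and (20) give $U^0(st,s^{\rho_0})\to0$. Both are impossible. So $\gamma>0$ and $\psi>0$ on $\mathbb R$.

In particular $q_+=q_-=0$ for small $\Omega$, and Lemma 10 is uniform. At $\Omega=0$, that lemma identifies $\psi$ with the limit in the statement of Theorem 2.

The function $\psi$ has finite order, and $\psi(t)\sim\gamma|t|^{\alpha_0}$ on $\mathbb R$ with $\alpha_0>0$. It is therefore not the exponential of a polynomial, and by Hadamard's theorem it has zeros. They are non-real and symmetric under conjugation, and only finitely many lie in the sectors $\mathcal S_\varsigma$. So the minimum $d$ is attained and positive.

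Put $Y_\Omega=(\sin\chi)^{-\rho/(\rho-1)}$. At a real point with $x_2\ne0$,
$$|\operatorname{Im}z_1|\,|x_2|^{-1/\rho}=(|x_2|/Y_\Omega)^{1-1/\rho}. \tag{28}$$

**Lower bound.** Suppose that $f(x)=0$ and $|x|=O(Y_\Omega)$ along a sequence $\Omega\to0$. Then $|x|\to\infty$, since $f^0>0$. Lemma 4(b) with $q=0$ excludes $|x_2|\le|x_1|$.

By (28), Lemma 10 applies and gives $\psi_\pm(t)=o(w(t))$. Since $\gamma>0$, (21) forces $t$ to stay bounded, and every limit point of $t$ is a zero of $\psi$. Since $z_2/x_2\to1$, (28) yields
$$\liminf|x_2|/Y_\Omega\ge d^{\rho_0/(\rho_0-1)}.$$

**Upper bound.** For $\operatorname{Im}t_0>0$, define the real point $x(t_0)$ by
$$x_2=Y_\Omega(\operatorname{Im}t_0)^{\rho/(\rho-1)},\qquad x_1=x_2^{1/\rho}\operatorname{Re}t_0 .$$
This is an orientation-preserving diffeomorphism of the upper half-plane. By (28) and Lemma 10,
$$x_2^{-\alpha/\rho}f(x(t_0))\to\psi(t_0)\qquad\text{locally uniformly.}$$

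Take a zero of $\psi$ with imaginary part $d$, and an arbitrarily small circle around it. For small $\Omega$, the winding number of $f$ on the image of this circle equals the multiplicity of the zero, so the image encloses a vortex. There $x_1=o(x_2)$. Hence there is a vortex with $|x|\sim x_2\sim d^{\rho_0/(\rho_0-1)}Y_\Omega$.

Finally, $X_2=x_2/\sqrt{a_2}$, $\rho=\rho_0+O(\Omega^2)$, and
$$\sin\chi\sim\frac{2\Omega\sqrt{\omega_1\omega_2}}{\omega_2^2-\omega_1^2}.$$
Substituting these in the two bounds gives the stated formula. ∎
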